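\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Short proofs for truncated Riesz transforms]{Short proofs of the kernel and $L^2$ estimates for higher order truncated Riesz transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R_k$ be a Riesz transform of order $k$ on $\R^d$. Its truncation at radius one has the form $f\mapsto b_k*R_kf$ with a radial integrable kernel $b_k$. Kucharski, Kwaśnicki and Wróbel proved that $b_k\ge0$ exactly when $k\le 2$, that $\|b_k\|_{L^1(\R^d)}\to\infty$ as $d\to\infty$ when $k\ge3$, and that $|\widehat b_k|\le1$ for every $k$.

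We give short proofs of these results that use neither Bessel nor hypergeometric functions and do not depend on the parity of $k$. The first two statements come from testing the factorization on a single function, a harmonic polynomial times a Gaussian. This also gives a lower bound of order $d^{k/2-1}$ for the $L^1$ norm. The third comes from an explicit decreasing energy.
\end{abstract}
\maketitle

\section{Introduction}

Let $P$ be a non-zero harmonic polynomial on $\R^d$, homogeneous of degree $k\ge1$. (For $d=1$ this forces $k=1$.) For $t>0$ put
\[
 K^t(x)=\gamma_{k,d}\,\frac{P(x)}{|x|^{d+k}}\,\ind_{\{|x|>t\}},
 \qquad\text{where}\qquad
 \gamma_{k,d}=\frac{\Gamma(\frac{d+k}{2})}{\pi^{d/2}\Gamma(\frac k2)}.
\]
The truncated Riesz transforms associated with $P$ are $R_k^tf=K^t*f$. Their limit $R_k$ as $t\to0^+$ is the Riesz transform of order $k$, and by \cite[p.~73]{stein} it has the multiplier
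\[
 \rho(\xi)=(-i)^kP(\xi/|\xi|).
\]

Every truncation can be recovered from $R_kf$. Precisely, there is a real-valued radial function $b_k\in L^1(\R^d)$, depending only on $k$ and $d$, such that for all Schwartz functions $f$ and all $t>0$,
\begin{equation}\label{eq:fact}
 R_k^tf=b_k^t*R_kf,\qquad b_k^t(x)=t^{-d}b_k(x/t).
\end{equation}
This factorization originates in the work of Mateu, Orobitg, Pérez and Verdera \cite{mopv,mov,mv}. In the form above it is due to Kucharski, Wróbel and Zienkiewicz \cite[Proposition~2.1 and its proof]{kwz}; see also \cite{kw} for $k=1$. We take \eqref{eq:fact} as the definition of $b_k$, and we assume nothing else about this kernel.

The kernel $b_2$ is the normalized indicator function of the unit ball, and Liu, Melentijević and Zhu \cite{lmz} showed that $b_1$ is also a probability density. So for $k\le2$ the function $R_k^tf$ is an average of translates of $R_kf$. Kucharski, Kwaśnicki and Wróbel \cite{kkw} determined what remains of this for larger $k$. The purpose of this note is to give simpler proofs of both of their main theorems. The first is \cite[Theorem~1.1]{kkw}, which we state with a rate of growth.

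\begin{theorem}\label{thm:L1}
In every dimension, $b_k\ge0$ almost everywhere if and only if $k\in\{1,2\}$. For each fixed $k\ge3$ we have $\|b_k\|_{L^1(\R^d)}\to\infty$ as $d\to\infty$, and in fact
\begin{equation}\label{eq:rate}
 \liminf_{d\to\infty}\frac{\|b_k\|_{L^1(\R^d)}}{(d/2)^{k/2-1}}\ge\frac{2^{-k/4}}{\Gamma(\frac k2)}.
\end{equation}
\end{theorem}

For even $k$ this rate, with a different constant, is found in \cite[Section~3.3]{kkw}. For odd $k$ that paper proves divergence without a rate. The second result is \cite[Theorem~1.3]{kkw}.

\begin{theorem}\label{thm:L2}
For every $k\ge1$ and every $\xi\in\R^d$ we have $|\widehat b_k(\xi)|\le1$. Hence convolution with $b_k$ is a contraction on $L^2(\R^d)$, and
\[
 \|R_k^tf\|_{L^2(\R^d)}\le\|R_kf\|_{L^2(\R^d)},\qquad f\in L^2(\R^d),\quad t>0.
\]
\end{theorem}

\subsection{Overview of the methods and the structure of the paper}

The proofs in \cite{kkw} begin by writing $\widehat b_k$ as an integral of a Bessel function and $b_k$ in terms of ${}_2F_1$. The sign change is then obtained from Klein's count of the zeros of ${}_2F_1$ \cite{klein}. The growth of the norm takes two separate asymptotic arguments, one for each parity of $k$. The bound for $\widehat b_k$ rests on the higher monotonicity theorems of Lorch, Muldoon and Szego \cite{lms}. In both theorems the case $k=1$ is quoted from \cite{lmz}. We know of no other proofs. The recent paper \cite{kk}, which shortens the proof of the maximal inequality of \cite{kwz}, starts from the same hypergeometric formula and refers to \cite{kkw} for the results considered here.

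We never compute $b_k$ or $\widehat b_k$ pointwise. In Section~\ref{sec:form} we draw two consequences from \eqref{eq:fact}: a formula for the Mellin transform of $b_k$, and a differential equation for the derivative of the radial profile $m$ of $\widehat b_k$. The latter is the differential form of the Bessel integral in \cite[Proposition~2.1]{kkw}; we obtain it directly from the Helmholtz equation.

Section~\ref{sec:L1} contains the proof of Theorem~\ref{thm:L1}. The lower bound \eqref{eq:rate} is the result of integrating $b_k$ against the unimodular function $|x|^{-id}$. The statements about the sign use two standard devices from probability: a vanishing second moment, and the moments of beta distributions.

In Section~\ref{sec:L2} we prove Theorem~\ref{thm:L2} by exhibiting a positive weight $h$ for which $m^2+h\,(rm')^2$ decreases from the value $1$. Two classical ideas are combined here. One is Lommel's method of integrating a solution of Bessel's equation by means of a solution of an inhomogeneous equation \cite[\S10.74]{watson}. The other is Sonin's energy argument \cite[\S7.31]{szego}. No result from either source is needed, because an explicit formula for $h$ lets us check everything directly.

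\subsection{Notation and standard facts}

\begin{enumerate}
\item We use $\widehat f(\xi)=\int_{\R^d}f(x)e^{-ix\cdot\xi}\,dx$; the normalization does not affect the theorems. We write $\widehat b_k(\xi)=m(|\xi|)$. Since $b_k$ is real, radial and integrable, $m$ is real and continuous on $[0,\infty)$ and tends to $0$ at infinity. As $K^t\in L^2(\R^d)$, formula \eqref{eq:fact} says that
\begin{equation}\label{eq:mult}
 \widehat{K^t}(\xi)=m(t|\xi|)\rho(\xi)\qquad\text{for a.e. }\xi .
\end{equation}

\item We write $D=r\frac{d}{dr}$ and $\lambda=k(k+d-2)$. On $\sph^{d-1}$, the polynomial $P$ is an eigenfunction of the spherical Laplacian with eigenvalue $-\lambda$, and it is orthogonal to all polynomials of degree less than $k$. Hecke's identity \cite[Chapter~III, \S3]{stein} states that $f(x)=P(x)e^{-|x|^2/2}$ satisfies $\widehat f=(2\pi)^{d/2}(-i)^kf$.

\item The length $\chi_n$ of a standard Gaussian vector in $\R^n$ has density $c_nr^{n-1}e^{-r^2/2}$ on $(0,\infty)$, where $1/c_n=2^{n/2-1}\Gamma(\frac n2)$. Thus
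\begin{equation}\label{eq:chi}
 \E\chi_n^{2z}=2^z\,\Gamma(\tfrac n2+z)/\Gamma(\tfrac n2),\qquad \operatorname{Re}z>-\tfrac n2 .
\end{equation}
Throughout, $X,Y,U,V$ are independent random variables distributed as $\chi_k$, $\chi_d$, $\chi_2$, $\chi_{d+k}$, respectively. Note that $\pr(U>s)=e^{-s^2/2}$ for $s\ge0$.

\item For fixed real $\alpha,\beta$, Stirling's formula gives \cite[5.11.12]{dlmf}
\begin{equation}\label{eq:stirling}
 \Gamma(w+\alpha)/\Gamma(w+\beta)\sim w^{\alpha-\beta}\qquad\text{as }|w|\to\infty,\quad\operatorname{Re}w\ge0 .
\end{equation}
\end{enumerate}

\section{Formulas for the kernel \texorpdfstring{$b_k$}{bk} and its Fourier transform}
\label{sec:form}

We start with the identities behind Theorem~\ref{thm:L1}.

\begin{proposition}\label{pro:mellin}
We have $\int_{\R^d}b_k(x)\,dx=m(0)=1$ and
\begin{equation}\label{eq:tails}
 \int_{\R^d}b_k(x)\,\pr(U>t|x|V)\,dx=\pr(X>tY),\qquad t>0.
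\end{equation}
Moreover, for every purely imaginary $z$,
\begin{equation}\label{eq:mellin}
 \int_{\R^d}b_k(x)|x|^{-2z}\,dx
 =\frac{\Gamma(\frac k2+z)}{\Gamma(\frac k2)\Gamma(1+z)}\cdot
  \frac{\Gamma(\frac{d+k}2)\Gamma(\frac d2-z)}{\Gamma(\frac d2)\Gamma(\frac{d+k}2-z)} .
\end{equation}
\end{proposition}

\begin{proof}
Take the inner product of $K^t$ with $P(x)e^{-|x|^2/2}$. By Plancherel's theorem, Hecke's identity and \eqref{eq:mult},
\[
 \gamma_{k,d}\int_{|x|>t}\frac{|P(x)|^2}{|x|^{d+k}}\,e^{-|x|^2/2}\,dx
 =(2\pi)^{-d/2}\int_{\R^d}m(t|\xi|)\,\frac{|P(\xi)|^2}{|\xi|^k}\,e^{-|\xi|^2/2}\,d\xi .
\]
In polar coordinates the factor $\int_{\sph^{d-1}}|P|^2$ cancels. Since $(2\pi)^{d/2}\gamma_{k,d}=c_k/c_{d+k}$, what remains is
\begin{equation}\label{eq:V}
 \pr(X>t)=\E\,m(tV).
\end{equation}
Letting $t\to0^+$ gives $m(0)=1$. Next, if $Z$ is a standard Gaussian vector in $\R^d$, then
\begin{equation}\label{eq:Y}
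 \E\,m(tY)=\E\,\widehat b_k(tZ)=\int_{\R^d}b_k(x)e^{-t^2|x|^2/2}\,dx
 =\int_{\R^d}b_k(x)\,\pr(U>t|x|)\,dx .
\end{equation}
Both sides of \eqref{eq:tails} are therefore equal to $\E\,m(tYV)$: for the left side condition on $V$ and use \eqref{eq:Y}, and for the right side condition on $Y$ and use \eqref{eq:V}.

A finite signed measure on $(0,\infty)$ is determined by its values on the half-lines $(t,\infty)$. Hence \eqref{eq:tails} implies that
\[
 \int_{\R^d}b_k(x)\,\E\,\varphi\Bigl(\frac{U}{|x|V}\Bigr)\,dx=\E\,\varphi\Bigl(\frac XY\Bigr)
\]
for all bounded Borel functions $\varphi$. For $\varphi(s)=s^{2z}$ this reads
\[
 \E U^{2z}\;\E V^{-2z}\int_{\R^d}b_k(x)|x|^{-2z}\,dx=\E X^{2z}\;\E Y^{-2z},
\]
and \eqref{eq:mellin} follows from \eqref{eq:chi}.
\end{proof}

The next proposition is the input for Theorem~\ref{thm:L2}.

\begin{proposition}\label{pro:ode}
The function $m$ is smooth on $(0,\infty)$, and $g=Dm$ satisfies
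\begin{equation}\label{eq:g}
 D^2g+(d-2)Dg+(r^2-\lambda)g=0 .
\end{equation}
The functions $g$ and $g'$ are bounded, and $g(r)=O(r^k)$ as $r\to0^+$.
\end{proposition}

\begin{proof}
Let $\Phi(\xi)=\gamma_{k,d}\int_{\sph^{d-1}}P(\omega)e^{-i\omega\cdot\xi}\,d\omega$. Computing the Fourier transform of $K^s-K^t$ by \eqref{eq:mult} and in polar coordinates, we get
\[
 \bigl(m(s|\xi|)-m(t|\xi|)\bigr)\rho(\xi)=\int_s^t\Phi(r\xi)\,\frac{dr}{r},\qquad 0<s<t .
\]
By continuity this holds for all $\xi\ne0$. Choosing $\xi$ with $\rho(\xi)\neq0$ shows that $m$ is smooth, and differentiation at $t=1$ gives
\[
 \Phi(\xi)=-g(|\xi|)\rho(\xi).
\]
Now \eqref{eq:g} is the equation $\Delta\Phi+\Phi=0$ written in polar coordinates. Since $\Phi$ and $\nabla\Phi$ are bounded, so are $g$ and $g'$. Finally, $P$ is orthogonal to the first $k$ terms of the power series of $e^{-i\omega\cdot\xi}$, so $\Phi(\xi)=O(|\xi|^k)$.
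\end{proof}

\section{Kernel estimates --- proof of Theorem~\ref{thm:L1}}
\label{sec:L1}

\subsection{The sign of the kernel}

Suppose that $k\ge3$ and $b_k\ge0$. Subtract both sides of \eqref{eq:tails} from $1$. Since $\pr(X\le s)\le c_ks^k$, we obtain
\[
 \int_{\R^d}b_k(x)\,\E\bigl(1-e^{-t^2|x|^2V^2/2}\bigr)\,dx=\pr(X\le tY)\le c_kt^k\,\E Y^k .
\]
Divide by $t^2$ and let $t\to0^+$. Fatou's lemma gives $\int b_k(x)|x|^2\,dx=0$. Thus $b_k=0$ a.e., which contradicts $\int b_k=1$.

Now let $k\in\{1,2\}$. By Euler's beta integral, the two factors in \eqref{eq:mellin} are $\E S^z$ and $\E T^{-z}$, where $S$ and $T$ are independent beta variables with parameters $(\frac k2,1-\frac k2)$ and $(\frac d2,\frac k2)$; for $k=2$ we take $S=1$. So the image of $b_k(x)\,dx$ under $x\mapsto\log|x|^2$ has the same Fourier transform as the law of $\log(T/S)$, and hence it is a positive measure. As $b_k$ is radial, $b_k\ge0$ a.e.

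\subsection{Growth of the norm}

Fix $k$, put $z=id/2$ in \eqref{eq:mellin}, and let $d\to\infty$. Applying \eqref{eq:stirling} with $w=z$, $w=\frac d2$ and $w=\frac d2-z$, we find that
\[
 \|b_k\|_{L^1(\R^d)}\ge\Bigl|\int_{\R^d}b_k(x)|x|^{-id}\,dx\Bigr|
 \sim\frac{|z|^{k/2-1}}{\Gamma(\frac k2)}\cdot\frac{(\frac d2)^{k/2}}{|\frac d2-z|^{k/2}}
 =\frac{2^{-k/4}}{\Gamma(\frac k2)}\Bigl(\frac d2\Bigr)^{k/2-1}.
\]
This is \eqref{eq:rate}, and Theorem~\ref{thm:L1} is proved. \qed

\section{\texorpdfstring{$L^2$}{L2} estimates --- proof of Theorem~\ref{thm:L2}}
\label{sec:L2}

\subsection{The weight}

For $r>0$ define
\[
 h(r)=r^{-2}\,\E W^{k/2-1},\qquad\text{where}\qquad W=1+\frac{U^2V^2}{r^2}.
\]
Clearly $h>0$. Since $W\ge1$ and $UV$ has moments of all positive orders, we may differentiate under the expectation any number of times.

\begin{proposition}\label{pro:h}
The ratio $Dh/h$ lies between $-k$ and $-2$; in particular, $Dh\le-h$. We have $h(r)=O(r^{-2})$ as $r\to\infty$ and $h(r)=O(r^{-k})$ as $r\to0^+$. Furthermore,
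\begin{equation}\label{eq:h}
 D^2h-(d-2)Dh+(r^2-\lambda)h=1 .
\end{equation}
\end{proposition}

\begin{proof}
Put $F(r)=\E W^{k/2-2}$. From $DW=-2(W-1)$ we get
\begin{equation}\label{eq:Dh}
 (D+k)h=(k-2)r^{-2}F .
\end{equation}
Since $0<r^{-2}F\le h$, the claim about $Dh/h$ follows. The bound at infinity is immediate from the definition. Also, $r^kh(r)=\E(r^2+U^2V^2)^{k/2-1}$ is bounded for $r\le1$. This is clear for $k\ge2$, and for $k=1$ it holds because $\E(UV)^{-1}<\infty$ by \eqref{eq:chi}.

To prove \eqref{eq:h}, write $F$ using the density of $V/r$:
\[
 F(r)=c_{d+k}\,r^{d+k}\int_0^\infty\E(1+U^2s^2)^{k/2-2}\;s^{d+k-1}e^{-r^2s^2/2}\,ds .
\]
Differentiation gives $(d+k-D)F=\E[V^2W^{k/2-2}]$. Hence, by \eqref{eq:Dh},
\[
 (d+k-2-D)(D+k)h=(k-2)r^{-2}(d+k-D)F=\E\bigl[(k-2)r^{-2}V^2W^{k/2-2}\bigr].
\]
For fixed $r$ and $V$, the expression in square brackets is $\phi'(U)/U$, where $\phi(u)=(1+u^2V^2/r^2)^{k/2-1}$. Its average with respect to $U$ is
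\[
 \int_0^\infty\phi'(u)e^{-u^2/2}\,du=\int_0^\infty\phi(u)\,ue^{-u^2/2}\,du-1 .
\]
Averaging with respect to $V$ as well, we arrive at
\[
 (d+k-2-D)(D+k)h=\E W^{k/2-1}-1=r^2h-1,
\]
which is \eqref{eq:h}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:L2}}

Multiply \eqref{eq:h} by $g$, multiply \eqref{eq:g} by $h$, and subtract. The result is
\[
 D\bigl(g\,Dh-h\,Dg-(d-2)gh\bigr)=g=Dm .
\]
As $r\to\infty$, we have $g=O(1)$ and $Dg=O(r)$, while $h$ and $Dh$ are $O(r^{-2})$. So the expression in parentheses tends to $0$, as does $m$. It follows that
\begin{equation}\label{eq:lommel}
 m=g\,Dh-h\,Dg-(d-2)gh .
\end{equation}

Consider the energy $\mathcal E=m^2+hg^2$. By \eqref{eq:lommel} and the inequality $Dh\le-h$,
\[
 D\mathcal E=2mg+g^2Dh+2gh\,Dg=\bigl(3Dh-2(d-2)h\bigr)g^2\le(1-2d)\,hg^2\le0 .
\]
As $r\to0^+$ we have $hg^2=O(r^k)$, so $\mathcal E(r)\to m(0)^2=1$. Therefore
\[
 m(r)^2\le\mathcal E(r)\le1,\qquad r>0,
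\]
that is, $|\widehat b_k|\le1$. The remaining assertions follow from \eqref{eq:mult} and Plancherel's theorem. \qed

\begin{remark}
The weight can be guessed as follows. A formal solution $\sum_{j\ge0}a_jr^{-2j-2}$ of \eqref{eq:h} must have $a_0=1$ and $a_{j+1}=(k-2-2j)(d+k+2j)a_j$. This means that $a_j=\binom{k/2-1}{j}\E(UV)^{2j}$, and the binomial series suggests the definition of $h$. For $k=2$ one gets $h=r^{-2}$ and the familiar energy $m^2+(m')^2$.
\end{remark}

\end{document}
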